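\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{exs}{Examples}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uEnd}{\underline{\operatorname{End}}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}

\title{Brill--Noether loci in large rank, jet schemes and rational singularities}
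\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{Introduction}
\medskip

In this paper we prove that the main theorems of Brill--Noether theory hold on an \emph{arbitrary} curve, twisted by an \emph{arbitrary} stable bundle, once the rank of the varying bundle is large compared with its cohomology.

Let $C$ be a smooth complex projective curve of genus $g\ge2$, and let $U(n,d)$ be the moduli space of stable bundles of rank $n$ and degree $d$ on $C$. A vector bundle $E$ defines the determinantal subschemes
$$B^k_{n,d}(E)=\{V\in U(n,d):\ h^0(V\otimes E)\ge k\}.$$
These are the twisted Brill--Noether loci, denoted $W^{k-1}_{n,d}(E)$ in \cite{P}. Set $\chi=\chi(V\otimes E)$ and $k'=k-\chi$. The expected codimension is $kk'$.

A.~Polishchuk \cite{P} showed that near $V$ these loci are given by the minors of a matrix of power series, built from the $A_\infty$-products of $D^b(C)$. Its linear part is the Gieseker--Petri map
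$$\mu_{V,E}:H^0(V\otimes E)\otimes H^0(V^\vee\otimes E^\vee\otimes\omega)\to H^0(V\otimes V^\vee\otimes\omega).$$
If $\mu_{V,E}$ is injective, the higher products can be removed and the loci are formally generic determinantal (\cite{P}, Theorems 0.1 and 3.1). N.~Budur \cite{Bu2} computed many invariants of the singularities in this situation. Two questions remain. How often is $\mu_{V,E}$ injective, and what are the singularities where it is not?

The answers known so far concern general or very particular $C$ and $E$. For $n=1$ injectivity holds when both are general \cite{T}. For $n>1$ and general $C$ and $E$, one generically smooth component of the expected dimension is constructed in \cite{HHN}, in a certain numerical range. For $E=\OO_C$ there are results for $k=1$ (\cite{K}, \cite{CT}), for slopes below two (\cite{BGN}, \cite{Me}), for $k\le3$ on Petri curves \cite{BGMN}, and for line bundles on hyperelliptic curves \cite{BD}. In general the expectations fail. The locus $B^1_{n,d}(E)$ can be the whole moduli space when $E$ is stable and $\chi=0$ \cite{R}, and it can be singular at points with $h^0=1$ \cite{CT}. Our main result shows that these loci behave well throughout a range that is linear in $n$ and independent of the curve.

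\begin{thm}\label{main}
Let $E$ be any stable bundle of rank $r$ on $C$. Assume that $k,k'\ge1$ and
$$n\ge 8r^5\max(k,k').$$
Then $B^k_{n,d}(E)$ is nonempty and irreducible of codimension $kk'$. It is normal and Cohen--Macaulay, and it has rational singularities. The set of $V\in B^k_{n,d}(E)\setminus B^{k+1}_{n,d}(E)$ for which $\mu_{V,E}$ is not injective has codimension at least $n/2r$ in $B^k_{n,d}(E)$.
\end{thm}

We make no claim that the constant $8r^5$ is sharp. For fixed $g$ and $r$, however, the codimension $kk'$ may be a fixed fraction of $\dim U(n,d)$, so the order of growth in $n$ is optimal.

Taking $k=h^0(V\otimes E)$ gives a substitute for the Petri hypothesis. At every stable $V$ with $n\ge8r^5\max(h^0,h^1)$, the entries of Polishchuk's matrix form a regular sequence and cut out a rational singularity. Moreover, for fixed $k$ and $\chi$ and large $n$, his local model is valid outside a subset of codimension at least $n/2r$ (Corollary \ref{petri}).

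When $\chi=0$ and $k=1$ the locus extends to a subscheme $\Theta_E$ of the projective moduli space $\overline U(n,d)$ of semistable bundles. By a theorem of G.~Faltings \cite{F}, $E$ is semistable if and only if $\Theta_E$ is a divisor for some $n$. The next theorem gives the corresponding criterion for stability. It also extends to all stable bundles G.~Kempf's theorem \cite{K} that the theta divisor of a Jacobian has rational singularities.

\begin{thm}\label{theta}
Let $E$ be a bundle of rank $r$, and let $q$ be the denominator of its slope. Assume that $\chi=0$ and $n\ge qr^2+2$.

\noindent{\rm(a)} $E$ is stable if and only if $\Theta_E$ is a reduced and irreducible divisor. In this case $\Theta_E$ is normal and has rational singularities.

\noindent{\rm(b)} If $E$ is a direct sum of pairwise non-isomorphic stable bundles $E_1,\dots,E_s$ of the same slope, then the scheme $\Theta_{E_1}\cap\dots\cap\Theta_{E_s}$ is irreducible of codimension $s$ and has rational singularities.
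\end{thm}

In Theorem \ref{main} the slope of $V\otimes E$ is close to $g-1$. For a fixed number of sections we can say exactly at which slopes the same picture holds. Let $G^k_{n,d}(E)$ be the scheme of pairs $(V,\Lambda)$, where $V\in U(n,d)$ and $\Lambda\subset H^0(V\otimes E)$ is a $k$-dimensional subspace. We write $\mu_{\min}$ and $\mu_{\max}$ for the extreme Harder--Narasimhan slopes.

\begin{defi}
Let $\nu\in\mathbb Q$. A subbundle $M\subsetneq E\otimes\CC^k$ is \emph{$\nu$-obstructing} if it is not contained in $E\otimes H$ for any hyperplane $H\subset\CC^k$, and
$$\mu_{\min}(M)>-\nu,\qquad \mu_{\max}\big((E\otimes\CC^k)/M\big)\le g-1-\nu.$$
\end{defi}

\begin{thm}\label{slopes}
Fix any vector bundle $E$, an integer $k\ge1$ and a rational number $\nu>-\mu_{\min}(E)$. The following holds for all sufficiently large $n$ such that $d=n\nu$ is an integer.

\noindent{\rm(a)} If there is no $\nu$-obstructing subbundle, then $G^k_{n,d}(E)$ is a nonempty irreducible local complete intersection of dimension $\dim U(n,d)-kk'$, with rational singularities. If also $\chi\le0$, then $B^k_{n,d}(E)$ is irreducible of the same dimension and has rational singularities.

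\noindent{\rm(b)} If there is a $\nu$-obstructing subbundle, then $G^k_{n,d}(E)$ is reducible.
\end{thm}

All three theorems follow from Theorem \ref{criterion}. We regard $k$ sections of $V\otimes E$ as a map $V^\vee\to E^{\oplus k}$, and we sort the jets of such maps by their cokernels, which are sheaves on a thickening of $C$. Prescribing the cokernel costs a number of conditions proportional to $n$, while the number of parameters of the cokernel does not depend on $n$. M.~Musta\c t\u a's criterion \cite{Mu} then gives rational singularities.

The first of these counts is a geometric form of the Siegel--Rogers mean value formula for lattices. The second adapts the bound of M.~Popa and M.~Roth \cite{PR} to thickened curves, using K.~O'Grady's passage to the boundary of a family of sheaves on a surface \cite{O}. Musta\c t\u a's criterion has been applied to other moduli spaces in \cite{Bu1} and \cite{GH}. The irreducibility in Theorem \ref{theta} is analogous to the theorem of Helton, Klep and Vol\v ci\v c \cite{HKV} on determinants of irreducible linear pencils at large matrices.

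\section{Quotients of a fixed bundle}

This section contains two estimates which do not involve the varying bundle. The degree of a coherent sheaf on $C$ always includes the length of its torsion.

\subsection{Quot schemes on a thickened curve}

Let $F$ be a vector bundle of rank $R$ on $C$. For a coherent sheaf $Q$ on $C$ set
$$\delta_F(Q)=\deg Q-\mu_{\min}(F)\rk Q.$$
This function is additive in exact sequences, and it is nonnegative on quotients of direct sums of copies of $F$.

Let $A_m=\CC[t]/(t^m)$, $C_m=C\times\Spec A_m$ and $F_m=F\otimes A_m$. The rank and degree of a sheaf on $C_m$ are those of its push-forward to $C$. We denote by $\Quot_m(F;\rho,e)$ the projective scheme of quotient $\OO_{C_m}$-modules of $F_m$ of rank $\rho$ and degree $e$.

\begin{prop}\label{quot}
Let $\delta=e-\mu_{\min}(F)\rho$. For every $m\ge1$,
$$\dim\Quot_m(F;\rho,e)\le (R-1)\rho+(2R-1)\delta.$$
For $m=1$ the term $(R-1)\rho$ can be replaced by $(R-\rho)\rho$.
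\end{prop}

\begin{proof}
We fix $\rho$ and use induction on $e$. The scheme is empty if $\delta<0$. Let $Z$ be an irreducible component, with its reduced structure, and let $\QQ$ be the universal quotient over $Z$.

Assume first that every $\QQ_z$ is torsion-free on $C$. Then $\QQ$ is a vector bundle of rank $\rho$ on $C\times Z$. For each $p\in C$ we get a morphism $z\mapsto\QQ_z|_p$ from $Z$ to the scheme of length $\rho$ quotients of $F_m|_p\simeq A_m^R$. A curve $\Gamma\subset Z$ is contracted by this morphism if and only if $\det\QQ$ has degree zero on $\{p\}\times\Gamma$. This condition does not depend on $p$, and no curve is contracted for all $p$. Hence the morphism is finite.

By Hermite normal form, the submodules of colength $\rho$ in $\CC[[t]]^R$ form cells of dimensions $\sum_{i=1}^R(i-1)a_i$, where $a_i\ge0$ and $\sum a_i=\rho$. Therefore $\dim Z\le(R-1)\rho$. For $m=1$ the target is a Grassmannian, so $\dim Z\le(R-\rho)\rho$.

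Now assume that the set $\partial Z$ of points $z$ for which $\QQ_z$ has torsion is nonempty. Consider the surface $S=C\times\Spec\CC[t]$, and let $\MM$ be the kernel of $F[t]\to\QQ$ on $S\times Z$. It is flat over $Z$, and each $\MM_z$ is torsion-free of rank $R$ on $S$. By the Auslander--Buchsbaum formula, $\MM_z$ is locally free exactly when $\QQ_z$ has no nonzero subsheaf of finite length, that is, when $z\notin\partial Z$.

Locally $\MM$ has a resolution $0\to\OO^a\to\OO^{a+R}\to\MM\to0$. So the set of $(y,z)$ such that $\MM_z$ is not free at $y$ has codimension at most $R+1$ in $S\times Z$. Its fibers over $Z$ are finite. Hence
\begin{equation}\label{boundary}
\dim Z\le\dim\partial Z+R-1.
\end{equation}

We divide $\partial Z$ into finitely many locally closed pieces, on each of which the torsion of $\QQ_z$ has constant length $\ell\ge1$ and the quotients by the torsion form a flat family. Such a piece maps to $\Quot_m(F;\rho,e-\ell)$. A point of a fiber is determined by a length $\ell$ quotient of a fixed rank $R$ bundle on $S$, supported on $C\times\{0\}$. By \cite{EL}, the length $j$ quotients of a rank $R$ bundle on a smooth surface, supported at a given point, form a variety of dimension $Rj-1$. Letting the points move on $C$, we find that the fibers have dimension at most $R\ell$. By induction and (\ref{boundary}), for some $\ell\ge1$ we have
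$$\dim Z\le (R-1)\rho+(2R-1)(\delta-\ell)+R\ell+R-1\le(R-1)\rho+(2R-1)\delta.$$
The same step proves the refinement for $m=1$.
\end{proof}

\subsection{Quotients of a multiple of a stable bundle}

The bound in the next lemma does not depend on $k$. This is what makes the range in Theorem \ref{main} linear.

\begin{lem}\label{gap}
Let $E$ be stable of rank $r$, and let $Q$ be a nonzero quotient sheaf of $E^{\oplus k}$ with $\Hom(Q,E)=0$. Then $\delta_E(Q)\ge1/r$ and $\rk Q\le r^4\delta_E(Q)$.
\end{lem}

\begin{proof}
Write $\delta=\delta_E(Q)$. By stability, $\delta_E\ge1/r$ on every quotient of $E$ by a nonzero proper subsheaf.

Among the $k$ summands choose a maximal collection, say of $j$ summands, whose sum injects into $Q$. Set $Q'=Q/E^{\oplus j}$. Then $\delta_E(Q')=\delta$, and none of the remaining summands injects into $Q'$. Choose a minimal collection of $l$ remaining summands which generates $Q'$. We have $l\ge1$, since otherwise $Q\simeq E^{\oplus j}$. Adding these summands one at a time gives a filtration of $Q'$ with $l$ factors, each a quotient of $E$ by a nonzero proper subsheaf. Thus $\delta\ge l/r\ge1/r$.

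Consider the exact sequence
$$0\to K\to E^{\oplus(l+j)}\to Q\to0.$$
The sheaf $K$ embeds into $E^{\oplus l}$, so $\rk K\le lr\le r^2\delta$. Since $\Hom(Q,E)=0$, we have $l+j\le\dim\Hom(K,E)$.

Each Harder--Narasimhan factor $K_i$ of $K$ has slope at most $\mu(E)$. A map $K_i\to E$ that vanishes at more than $\mu(E)-\mu(K_i)$ points is zero, so
$$\dim\Hom(K_i,E)\le r\rk K_i\,\big(1+\mu(E)-\mu(K_i)\big).$$
Summing over $i$ and using $\delta_E(K)=-\delta$, we get $l+j\le r(\rk K+\delta)$. Therefore
$$\rk Q=r(l+j)-\rk K\le(r^2-1)\rk K+r^2\delta\le r^4\delta.\qedhere$$
\end{proof}

\section{Maps to a fixed bundle and their jets}

\subsection{Maps with a prescribed image}\label{imagesec}

From now on we work with $W=V^\vee$. Let $\Bun$ be the stack of vector bundles of rank $n$ and degree $-d$ on $C$. We set $\nu=d/n$ and $\lambda=g-1-\nu$. By Riemann--Roch, for $W\in\Bun$ and any coherent sheaf $Q$ on $C$,
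\begin{equation}\label{RR}
\chi(W,Q)=n(\deg Q-\lambda\rk Q).
\end{equation}
A \emph{complete family} is a smooth variety $T$ with a family of bundles $(W_x)_{x\in T}$ such that $T\to\Bun$ is smooth.

We will use the following standard construction. Let $T$ be smooth, and let $\NN$ be a coherent sheaf on $C\times T$, flat over $T$. Locally on $T$, the cohomology of $\NN$ is computed after any base change by a complex of bundles $K^0\to K^1$. The scheme of pairs $(x,s)$ with $s\in H^0(\NN_x)$ is then the zero scheme of a section of $K^1$ on the total space of $K^0$. All its components have dimension at least $\dim T+\chi(\NN_x)$. It is smooth of this dimension at $(x,s)$ if the map
$$o_s:T_xT\to H^1(\NN_x),$$
which gives the obstruction to extending $s$ to first order, is surjective.

Let $T$ be a complete family and $F$ a bundle of rank $R$. We denote by $H_T$ the scheme of pairs $(x,\psi:W_x\to F)$. Its expected dimension is
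$$D=\dim T+\chi(W,F).$$
For a scheme $X$ let $X(A_m)$ be its scheme of jets of order $m-1$. A point of $H_T(A_m)$ consists of a jet $\gamma\in T(A_m)$, which gives a bundle $W_\gamma$ on $C_m$, and a map $\psi:W_\gamma\to F_m$.

\begin{lem}\label{image}
Let $M\subset F_m$ be an $\OO_{C_m}$-submodule, and let $\QQ=F_m/M$. The scheme of pairs $(\gamma,\psi)$, where $\psi:W_\gamma\to M$ is surjective, is either empty or smooth of dimension
$$mD-n(\deg\QQ-\lambda\rk\QQ).$$
\end{lem}

\begin{proof}
The variety $T(A_m)$ is smooth of dimension $m\dim T$. We apply the above construction over it to the sheaves $\NN_\gamma=\uHom_{C_m}(W_\gamma,M)$. Up to sign, $o_\psi$ is the composition
$$T_\gamma\big(T(A_m)\big)\to H^1(C_m,\uEnd W_\gamma)\xrightarrow{\ \psi\ }H^1(C_m,\uHom(W_\gamma,M)).$$
Since $T\to\Bun$ is smooth, every first order deformation of $W_\gamma$ comes from a deformation of $\gamma$. So the first map is onto. The second map is onto because it is induced by a surjection of sheaves on a curve. Hence our scheme is smooth of dimension $m\dim T+\chi(\NN_\gamma)$.

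Filtering $M$ by powers of $t$ shows that $\chi(\NN_\gamma)=\chi(W,M)$, where $W=W_\gamma/tW_\gamma$ and $M$ is viewed as a sheaf on $C$. This equals $m\chi(W,F)-\chi(W,\QQ)$, and (\ref{RR}) gives the result.
\end{proof}

\subsection{A criterion for rational singularities}

For a coherent sheaf $Q$ on $C$ set
\begin{equation}\label{cost}
c(Q)=n(\deg Q-\lambda\rk Q)-(R-1)\rk Q-(2R-1)\delta_F(Q).
\end{equation}
This function is additive. Let $\HH$ be the stack of pairs $(W,\psi:W\to F)$ with $W\in\Bun$, so that $H_T=\HH\times_{\Bun}T$.

\begin{thm}\label{criterion}
Let $n>R$, let $\HH^\circ\subset\HH$ be a nonempty open substack, and let $c_0>1$. Assume that $c(Q)\ge c_0$ for every $(W,\psi)\in\HH^\circ$ and every nonzero quotient $Q$ of $\coker\psi$. Then $\HH^\circ$ is irreducible. For every complete family $T$, the preimage $H_T^\circ\subset H_T$ of $\HH^\circ$ is a normal local complete intersection of pure dimension $D$ with rational singularities. The locus where $\psi$ is surjective is smooth, and its complement in $H^\circ_T$ has codimension at least $c_0$.
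\end{thm}

\begin{proof}
Let $\Sigma\subset H_T^\circ$ be the closed subset where $\psi$ is not surjective, and let $\Sigma_m\subset H_T^\circ(A_m)$ be the set of jets based at points of $\Sigma$. We claim that
\begin{equation}\label{jets}
\dim\Sigma_m\le mD-c_0\quad\text{for all }m\ge1.
\end{equation}

Take $(\gamma,\psi)\in\Sigma_m$ and let $\QQ=\coker\psi$. The sheaf $\QQ/t\QQ$ is the cokernel of $\psi$ modulo $t$, so it is nonzero. Each $t^i\QQ/t^{i+1}\QQ$ is a quotient of it. By additivity, $c(\QQ)\ge c_0$.

Divide $\Sigma_m$ into finitely many irreducible locally closed pieces over which the cokernels form a flat family. Each piece maps to some $\Quot_m(F;\rho,e)$. Lemma \ref{image} bounds the dimension of the fibers, and Proposition \ref{quot} bounds the dimension of the target. The sum of the two bounds is $mD-c(\QQ)$. This proves (\ref{jets}).

By Lemma \ref{image} with $m=1$ and $M=F$, the scheme $H_T^\circ\setminus\Sigma$ is smooth of dimension $D$. Every component of $H_T^\circ$ has dimension at least $D$, while $\dim\Sigma\le D-c_0$. Hence $H_T^\circ$ has pure dimension $D$ and is a local complete intersection. It is smooth in codimension one, and therefore normal.

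Musta\c t\u a's theorem (\cite{Mu}, Theorem 0.1 and Proposition 1.4) says that a local complete intersection variety $X$ has rational singularities if and only if, for every $m$, the jets in $X(A_m)$ based at singular points form a set of dimension less than $m\dim X$. By (\ref{jets}) this holds for each connected component of $H_T^\circ$.

It remains to prove irreducibility. The open substack of $\HH$ where $\psi$ is surjective is smooth. Each of its points is an extension of $F$ by a bundle $N$ of rank $n-R$, and scaling the extension class joins it to the projection $N\oplus F\to F$. The stack of bundles $N$ of given rank and degree is connected. So this substack is connected, and hence irreducible. Its intersection with $\HH^\circ$ is dense in $\HH^\circ$.
\end{proof}

\subsection{Stable bundles with a given quotient}

So far $W$ was not required to be stable. The following lemma supplies stable points.

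\begin{lem}\label{stable}
Let $M$ be a vector bundle of rank $R\ge1$ with $\sigma:=\mu_{\min}(M)+\nu>0$. Set $\sigma_0=\min(\sigma,g-1)$ and $\epsilon=\delta_M(M)$. If
\begin{equation}\label{large}
\sigma_0n\ge2R(1+2\sigma+2\epsilon),
\end{equation}
then $M$ is a quotient of a stable bundle of rank $n$ and degree $-d$.
\end{lem}

\begin{proof}
Note that (\ref{large}) implies $n\ge4R$. Choose a complete family $T$ containing a bundle of the form $N\oplus M$. The scheme $Y$ of surjections $\psi:W_x\to M$ is nonempty, and by Lemma \ref{image} it has dimension $\dim T+\chi(W,M)$.

Suppose that no bundle $W$ occurring in $Y$ is stable. Then each has a nonzero proper semistable subbundle $W'$ with $\mu(W')\ge-\nu$. Set
$$W''=W/W',\qquad M'=\psi(W'),\qquad M''=M/M'.$$
Denote the ranks of $W',W'',M',M''$ by $n',n'',\rho',\rho''$, and put $\delta''=\delta_M(M'')$. We have $\rho'\le n'$ and $\rho''\le n''$. Since $M'$ is a quotient of $W'$, we also have $\deg M'\ge-\nu\rho'$, so
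\begin{equation}\label{deltabound}
\delta''\le\epsilon+\sigma\rho'.
\end{equation}

We count the triples $(x,W',\psi)$ with given ranks and degrees. The pairs $(x,W'\subset W_x)$ form a scheme $T'$ which is smooth over the stack of flags $W'\subset W$. Thus $T'$ is smooth of dimension $\dim T+\chi(W',W'')$, and its tangent space maps onto $H^1$ of the sheaf of endomorphisms of $W$ preserving $W'$.

Fix $M'$, and let $\NN$ be the kernel of the surjection $\uHom(W,M)\to\uHom(W',M'')$. If $\psi(W)=M$ and $\psi(W')=M'$, then composition with $\psi$ maps the endomorphisms preserving $W'$ onto $\NN$, as one sees by splitting the flag locally. So $o_\psi$ is surjective. By \ref{imagesec}, the triples with given $M'$ form a scheme of dimension
$$\dim T'+\chi(\NN)=\dim Y+\chi(W',N''),\quad\text{where } N''=\ker(W''\to M'').$$
By Proposition \ref{quot}, $M'$ depends on at most $\rho'\rho''+(2R-1)\delta''$ parameters.

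The countably many numerical types cover $Y$, so for one of them
$$-\chi(W',N'')\le\rho'\rho''+(2R-1)\delta''.$$
On the other hand, $\mu(W')\ge-\nu$ and $\deg W''\le-\nu n''$. Therefore
\begin{align*}
-\chi(W',N'')&=n'\big((\mu(W')+g-1)(n''-\rho'')-\deg W''+\deg M''\big)\\
&\ge n'\big((g-1)(n''-\rho'')+\sigma\rho''+\delta''\big).
\end{align*}
Combining the two inequalities we obtain
\begin{equation}\label{contra}
\sigma_0n'n''+n'\delta''\le\rho'\rho''+(2R-1)\delta''.
\end{equation}

If $n'\ge n/2$, then $n'\ge2R$ and $\sigma_0n'>R\ge\rho'$, which contradicts (\ref{contra}). If $n'<n/2$, then (\ref{contra}), (\ref{deltabound}) and (\ref{large}) give
$$\sigma_0n'n''\le n'R+2R(\epsilon+\sigma n')\le n'R(1+2\sigma+2\epsilon)\le\sigma_0n'n/2.$$
This contradicts $n''>n/2$.
\end{proof}

\section{Applications}

\subsection{Brill--Noether loci}\label{BNsec}

Let $T$ be a complete family, and let $K^0\to K^1$ compute the cohomology of $V_x\otimes E=\uHom(W_x,E)$. The subscheme $B^k_T(E)\subset T$ is defined by the minors of size $\rk K^0-k+1$. The scheme $G^k_T(E)$ is the locus in the Grassmann bundle of $k$-planes $\Lambda\subset K^0$ where $\Lambda\to K^1$ vanishes. When $T$ runs over \'etale charts of $U(n,d)$ carrying a universal bundle, these schemes give $B^k_{n,d}(E)$ and $G^k_{n,d}(E)$ (see \cite{HHN}, Section 3).

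Take $F=E^{\oplus k}$. The open subscheme of $H_T$ on which the $k$ components of $\psi$ are linearly independent is a principal $GL_k$-bundle over $G^k_T(E)$. So Theorem \ref{criterion} gives information about $G^k_T(E)$. The next lemma passes it on to $B^k_T(E)$.

\begin{lem}\label{push}
Let $E_1,\dots,E_s$ be bundles with $\chi_i=\chi(V\otimes E_i)\le0$, and let $k_i\ge1$. Let $G$ be the fiber product of the schemes $G_T^{k_i}(E_i)$ over $T$, and let $B=\bigcap_iB_T^{k_i}(E_i)$. If $G$ has pure dimension $\dim T-\sum k_i(k_i-\chi_i)$ and rational singularities, then so does $B$.
\end{lem}

\begin{proof}
Locally the $s$ complexes define a morphism $f$ from $T$ to a product of spaces of matrices. The projection $\pi:G\to B$ is the pull-back under $f$ of the corresponding projection $\hat\pi:\hat G\to\hat B$ for generic matrices. The latter is a product of the standard resolutions of determinantal varieties, so $R\hat\pi_*\OO_{\hat G}=\OO_{\hat B}$ (\cite{W}, Section 6.1).

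On the ambient product of Grassmann bundles, $\OO_{\hat G}$ is resolved by a Koszul complex. Since $G$ has the expected dimension, the pull-back of this complex resolves $\OO_G$. Base change gives
$$R\pi_*\OO_G\simeq Lf^*\OO_{\hat B}.$$
The left side lies in degrees $\ge0$. The right side lies in degrees $\le0$, and its $H^0$ is $\OO_B$. Hence $R\pi_*\OO_G=\OO_B$. In particular $B$ is normal and $\pi$ has connected fibers.

Every component of $B$ has dimension at least $\dim G$, by the usual bound for determinantal loci. So $\pi$ is birational. Composing it with a resolution of $G$ gives a resolution $\phi$ of $B$ with $R\phi_*\OO=\OO_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Serre duality identifies $B^k_{n,d}(E)$ with $B^{k'}_{n,-d}(E^\vee\otimes\omega)$ and preserves the Gieseker--Petri map. So we may assume that $k\le k'$. Let $F=E^{\oplus k}$ and $R=kr$, and set
$$\tau=\lambda-\mu(E)=\frac{k'-k}{nr}\in[0,1/8].$$
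Let $\HH^\circ$ consist of the pairs for which $W$ is stable and the components of $\psi$ are linearly independent.

We apply Lemma \ref{stable} to $M=F$. Here $\epsilon=0$, $\sigma_0=\sigma=g-1-\tau\ge1/2$ and $n\ge8R$, so (\ref{large}) holds. Thus $\HH^\circ$ is nonempty.

Let $Q$ be a nonzero quotient of $\coker\psi$, where $(W,\psi)\in\HH^\circ$. Since $\End E=\CC$, a nonzero map $Q\to E$ would give a linear relation among the components of $\psi$. Hence $\Hom(Q,E)=0$, and Lemma \ref{gap} applies. Using $n\tau+R-1\le k'r$ we get
\begin{align*}
c(Q)&=(n-2R+1)\delta_E(Q)-(n\tau+R-1)\rk Q\\
&\ge(n-2kr-k'r^5)\,\delta_E(Q)\ \ge\ \frac{n-3k'r^5}{r}\ \ge\ \frac n{2r}.
\end{align*}
So Theorem \ref{criterion} applies with $c_0=n/2r>1$. It shows that $G^k_{n,d}(E)$ is irreducible with rational singularities, and that its dimension is
$$\dim U(n,d)+k\chi-k^2=\dim U(n,d)-kk'.$$
Its image $B^k_{n,d}(E)$ is irreducible. By Lemma \ref{push} it has the same dimension and has rational singularities. In particular it is normal and Cohen--Macaulay.

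Away from $B^{k+1}_{n,d}(E)$, the map $G^k_{n,d}(E)\to B^k_{n,d}(E)$ is an isomorphism, and the tangent space to $B^k_{n,d}(E)$ at $V$ is the annihilator of the image of $\mu_{V,E}$. Thus $\mu_{V,E}$ is injective at the smooth points of this open set. By Theorem \ref{criterion} its singular points have codimension at least $n/2r$.
\end{proof}

\begin{cor}\label{petri}
Fix $r$, $\chi$ and $k>\max(0,\chi)$. For all sufficiently large $n$, independently of $C$ and of the stable bundle $E$ of rank $r$, the map $\mu_{V,E}$ is injective for all $V\in B^k_{n,d}(E)$ outside a closed subset of codimension at least $n/2r$. At these points the formal neighborhood of $B^k_{n,d}(E)$ is that of a generic determinantal variety times an affine space.
\end{cor}

\begin{proof}
We may assume that $\chi\le0$. Let $h$ be the largest integer with $n\ge8r^5(h-\chi)$. For $k\le j\le h$, Theorem \ref{main} gives the required bound on the stratum where $h^0(V\otimes E)=j$. The remaining points lie in $B^h_{n,d}(E)$. Its codimension in $B^k_{n,d}(E)$ is $h(h-\chi)-kk'$, which grows quadratically in $n$. The last assertion is \cite{P}, Theorem 0.1.
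\end{proof}

\subsection{Theta divisors}

We write $\overline U(n,d)=T/\!\!/GL_N$, where $T$ is the usual smooth open subscheme of a Quot scheme. The duals of the bundles parametrized by $T$ form a complete family. If $\chi(V\otimes E)=0$, the determinant of $K^0\to K^1$ descends to a section of a line bundle on $\overline U(n,d)$, and this line bundle is ample on the fibers of the determinant map \cite{DN}. By definition $\Theta_E$ is the zero scheme of this section, and its preimage in $T$ is $B^1_T(E)$. By ampleness, any $s\le(n^2-1)(g-1)$ such subschemes have a common point.

\begin{proof}[Proof of Theorem \ref{theta}]
We start with (b). Let $F=E=\bigoplus E_i$, so that $R=r$ and $\lambda=\mu(E)$. Let $\HH^\circ$ consist of the pairs for which $W$ is semistable and every component $\psi_i:W\to E_i$ is nonzero. It is nonempty by the preceding remark.

Let $Q$ be a nonzero quotient of $\coker\psi$. Then $\rk Q\le r-1$. If $\delta_E(Q)=0$, then $Q$ is a direct sum of some of the $E_i$, and the corresponding $\psi_i$ vanish, which is excluded. Hence $\delta_E(Q)\ge1/q$, and
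$$c(Q)\ge\frac{n-2r+1}{q}-(r-1)^2\ge1+\frac{(q-1)(2r-2)+1}{q}>1.$$
So Theorem \ref{criterion} applies. The scheme $H_T^\circ$ has dimension $\dim T$ and is a principal $\mathbb G_m^s$-bundle over the fiber product of the $G^1_T(E_i)$. By Lemma \ref{push}, $B=\bigcap B^1_T(E_i)$ has codimension $s$ and rational singularities.

We have $\bigcap\Theta_{E_i}=B/\!\!/GL_N$ as schemes. This quotient has rational singularities by Boutot's theorem \cite{Bo}, and it is irreducible because it is the image of $\HH^\circ$. Its codimension is at most $s$. The strictly semistable locus in $\overline U(n,d)$ has codimension at least $2(n-1)(g-1)-1>s$. So the intersection meets the stable locus, where its codimension equals that of $B$. This proves (b).

The case $s=1$ gives the assertions of (a) for stable $E$. If $E$ is not semistable, it has a subbundle $E'$ with $\chi(V\otimes E')>0$, and $\Theta_E$ is the whole space. If $E$ is strictly semistable, it is an extension of two nonzero bundles $E'$ and $E''$ of the same slope. The section defining $\Theta_E$ is then the product of the sections defining $\Theta_{E'}$ and $\Theta_{E''}$, and both of these have zeros. So $\Theta_E$ is not a reduced irreducible divisor.
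\end{proof}

\subsection{Arbitrary slopes}

\begin{proof}[Proof of Theorem \ref{slopes}]
Let $F=E\otimes\CC^k$, of rank $R$, and let $n>R$. Let $\HH^\circ$ again consist of the pairs with $W$ stable and with linearly independent components of $\psi$. The second condition says that the image of $\psi$ lies in no $E\otimes H$. For large $n$, Lemma \ref{stable} shows that $\HH^\circ$ contains a surjection.

(a) Let $(W,\psi)\in\HH^\circ$, and let $M$ be the image of $\psi$. It is a proper quotient of a stable bundle, so $\mu_{\min}(M)>-\nu$. We claim that
$$\theta(Q):=\deg Q-\lambda\rk Q>0$$
for every nonzero quotient $Q$ of $F/M$.

Suppose not. Assign slope $+\infty$ to torsion sheaves. The Harder--Narasimhan filtration gives an exact sequence
$$0\to Q'\to F/M\to Q''\to0,$$
in which all slopes of $Q'$ exceed $\lambda$, and $Q''$ is a nonzero bundle with $\mu_{\max}(Q'')\le\lambda$. The kernel of $F\to Q''$ is an extension of $Q'$ by $M$. Since $\lambda>-\nu$, all its slopes exceed $-\nu$. It contains $M$, so it is $\nu$-obstructing. This contradiction proves the claim.

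Let $b$ be the denominator of $\nu$. Then $\theta(Q)\ge1/b$. We also have $\rk Q\le R$ and $\delta_F(Q)=\theta(Q)+(\lambda-\mu_{\min}(E))\rk Q$. So for $n\ge2R$,
$$c(Q)\ge\frac{n-2R+1}{b}-a,$$
where $a$ depends only on $E$, $k$ and $\nu$. For large $n$ Theorem \ref{criterion} applies, and we conclude as in \ref{BNsec}.

(b) Let $M$ be $\nu$-obstructing, so that $\theta(F/M)\le0$. By Lemma \ref{stable}, for large $n$ there is a stable $W$ with a surjection onto $M$. In an \'etale chart $T$ of $U(n,d)$ containing $W^\vee$, the maps with image $M$ lie in $H_T^\circ$. By Lemma \ref{image} they form a set of dimension $D-n\theta(F/M)\ge D$.

Thus the surjections onto $F$ give a nonempty open subset of $G^k_{n,d}(E)$ of dimension $D-k^2$, whose complement has dimension at least $D-k^2$. Hence $G^k_{n,d}(E)$ is reducible.
\end{proof}

\begin{exs}
1. Let $k=1$. An obstructing subbundle satisfies $\mu(E/M)-\mu(M)<g-1$, and a general stable bundle $E$ has no such subbundle \cite{L}. So for general $E$ on any curve, and for every slope with $0<\nu+\mu(E)\le g-1$, the locus $B^1_{n,n\nu}(E)$ is irreducible of the expected dimension and has rational singularities once $n$ is large.

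2. Let $E=\OO_C$ and $k=2$. The obstructing subbundles are the kernels of surjections $\OO_C^{\oplus2}\to A$ onto line bundles with $0<\deg A<\nu$ and $\deg A\le g-1-\nu$. If $C$ has gonality $\gamma$, it follows that $G^2_{n,n\nu}(\OO_C)$ is reducible for large $n$ exactly when $\gamma<\nu\le g-1-\gamma$. So large rank alone does not suffice at all slopes.
\end{exs}

\end{document}
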